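\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\oO}{\mathrm{O}}
\newcommand{\oU}{\mathrm{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\inv}{\mathrm{inv}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{introtheorem}{Theorem}
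\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}

\begin{document}

\title[Uniqueness of generalized Shalika models]
{Uniqueness of generalized Shalika models: the archimedean case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that generalized Shalika models are unique for split real
orthogonal groups, complex orthogonal and symplectic groups, and the
quaternionic groups $\Sp(m,m)$. We also prove uniqueness of twisted
linear periods for these groups.
\end{abstract}

\maketitle

\section{Introduction}

Except in the last section, $G$ denotes a group from the list
\begin{equation}\label{groups}
  \oO(m,m),\quad \oO_{2m}(\C),\quad \Sp_{2m}(\C),\quad \Sp(m,m).
\end{equation}
Its Siegel parabolic subgroup $P=N\rtimes L$ has an abelian unipotent
radical, and $L$ is $\GL_m(\R)$, $\GL_m(\C)$, $\GL_m(\C)$ or
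$\GL_m(\BH)$, respectively. Suppose that $m$ is even in the first two
cases. Then $N$ has non-degenerate unitary characters, and they form a
single $L$-orbit. The stabilizer $H$ of one of them is, respectively,
\begin{equation}\label{groupsH}
  \Sp_m(\R),\quad \Sp_m(\C),\quad \oO_m(\C),\quad \oO^*(2m).
\end{equation}
The group
\[
  S=N\rtimes H
\]
is called a generalized Shalika subgroup of $G$. It is written out in
Section \ref{pre}, together with its generic characters $\chi_S$. Our
main theorem is the local uniqueness of the resulting models.

\begin{introtheorem}\label{main}
Let $G$ be as in \eqref{groups}, with $m$ even if $G$ is orthogonal,
and let $\chi_S$ be a generic character of $S$. Then
\[
  \dim\Hom_S(\pi,\chi_S)\le 1
\]
for all irreducible Casselman--Wallach representations $\pi$ of $G$.
\end{introtheorem}

It will be deduced from a theorem on the reductive subgroup $L$, in
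which $m$ is arbitrary. Every character of $L$ has the form
$\chi_0\circ\det$, where $\det$ is the Dieudonn\'e determinant in the
quaternionic case.

\begin{introtheorem}\label{linear}
Let $G$ be as in \eqref{groups}, and let $\chi=\chi_0\circ\det$ be a
character of $L$. If $G=\oO_{2m}(\C)$, assume that $\chi_0(-1)=1$. Then
\[
  \dim\Hom_L(\pi,\chi)\le 1
\]
for all irreducible Casselman--Wallach representations $\pi$ of $G$.
\end{introtheorem}

Some comments on the statements are in order. A Casselman--Wallach
representation is a smooth admissible Fr\'echet representation of
moderate growth and finite length. All functionals are continuous, and
characters need not be unitary.

Both theorems hold for $\SO(m,m)$ and $\SO_{2m}(\C)$ as well. Indeed,
these groups contain $P$, and an irreducible representation $\pi$ of
one of them is a direct summand of the restriction of an irreducible
representation of the full orthogonal group. If $\pi$ is not isomorphic
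to its outer conjugate $\pi^c$, this restriction is $\pi\oplus\pi^c$.
So in that case at most one of $\pi$ and $\pi^c$ has a given model.

The list \eqref{groups} leaves out three families of isometry groups
with a Siegel parabolic subgroup, namely $\Sp_{2m}(\R)$, $\oU(m,m)$ and
$\oO^*(4m)$. There the non-degenerate characters of $N$ have a
signature. Definite signatures are the subject of the work of Wallach
\cite{Wa} and Gomez--Wallach \cite{GoW}. For every indefinite
signature, we show in Section \ref{rest} that uniqueness fails. The
analogous model for $E_7$ is not treated in this paper.

Generalized Shalika models of $\SO_{4n}$ were introduced by Jiang and
Qin \cite{JQ}, in order to detect poles of Eisenstein series. They
enter the study of the functorial transfer from $\SO_{2n+1}$ to
$\GL_{2n}$ in \cite{JNQ}, and they appear next to the Bessel models
among the hyperspherical Whittaker models considered by Gan and Wang
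\cite{GW}. Nien \cite{Ni} proved their uniqueness over $p$-adic fields.
To our knowledge the archimedean case has been open since then, apart
from small ranks where an exceptional isomorphism leads to a Bessel
model. Theorem \ref{main} supplies the real and complex places, which
are needed to factor global generalized Shalika periods over a number
field.

For $\GL_{2n}$, uniqueness of Shalika models is due to Jacquet and
Rallis \cite{JR} in the $p$-adic case, and to Aizenbud, Gourevitch and
Jacquet \cite{AGJ} in the archimedean case. The twisted version is due
to Chen and Sun \cite{CS}. The counterpart of Theorem \ref{linear} for
general linear groups and arbitrary characters is recent
(\cite{LLX}, \cite{LX}). For connected complex groups and trivial
$\chi$, Theorem \ref{linear} belongs to van Dijk's conjecture, which has
been settled by Li, Xiao and Yu \cite{LXY} and by Ge \cite{Ge}. For
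Theorem \ref{main} we need the groups $\oO(m,m)$ and $\Sp(m,m)$ too,
and we need characters $\chi$ far from the unitary axis.

Our method is the one by which Jiang, Sun and Zhu \cite{JSZ} reduced
the uniqueness of Bessel models to the multiplicity one theorem of
\cite{SZ2}. To a functional $\mu$ of the non-reductive model one
attaches an integral $I_\mu$ that depends on a complex parameter $s$.
The generic character forces convergence when $\Re(s)$ is large, and a
test vector concentrated on an open orbit shows that $I_\mu\ne0$. This
embeds the model in a reductive one. In \cite{JSZ}, the parameter moves
in a family of induced representations of a larger group. Here it moves
in a family of characters of $L$, so that $I_\mu$ is an analogue of the
integral of Friedberg and Jacquet \cite{FJ}, which was used for the
same purpose in \cite{JR}, \cite{AGJ} and \cite{CS}.

Unlike in \cite{JSZ}, the reductive theorem is not available, and most
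of our work goes into it. We use an elementary form of the
Harish-Chandra descent of \cite{AG2}, with only two kinds of charts. On
each chart we test against polynomial multiples of a Gaussian. Gaussians
and the moment map are used for complex symmetric pairs in \cite{LXY},
and arguments by degree of this kind go back to Howe \cite{Ho}. The
version needed here, for real groups and with a character, is proved in
full below.

The paper is arranged as follows. Section \ref{pre} fixes the notation.
In Section \ref{str} we define $I_\mu$ and derive the two theorems from
three propositions. Propositions \ref{converge} and \ref{nonzero}
concern the convergence and the non-vanishing of $I_\mu$, and are proved
in Section \ref{pint}. Proposition \ref{gk} is a symmetry property of
generalized functions on $G$. It is proved in Section \ref{pgk}, using
the results on the tangent space obtained in Section \ref{tangent}.
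Section \ref{rest} contains the counterexamples for the remaining groups.

\section{Shalika subgroups and generic characters}\label{pre}

\subsection{The groups}\label{gps}

Let $(\D,\epsilon)$ be one of the pairs
\[
  (\R,1),\quad(\C,1),\quad(\C,-1),\quad(\BH,1).
\]
For a matrix $x$ over $\D$, write $x^*$ for its conjugate transpose. Put
$x^\iota:=x^*$ if $\D$ is $\R$ or $\BH$, and let $x^\iota$ be the
transpose of $x$ if $\D=\C$. We abbreviate $(x^\iota)^{-1}$ to
$x^{-\iota}$. With blocks of size $m\times m$, put
\[
  w:=\mat{0}{1}{\epsilon}{0},\qquad e:=\mat{1}{0}{0}{-1},\qquad
  G:=\{g\in\GL_{2m}(\D)\mid g^\iota wg=w\}.
\]
This gives the four groups in \eqref{groups}, in the same order. The
group $G$ preserves the form $u^\iota wv$ on $V:=\D^{2m}$. The matrix
$e$ normalizes $G$ and anticommutes with $w$. Moreover,
\begin{equation}\label{wrel}
  w\in G,\qquad w^\iota=\epsilon w,\qquad
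  g^\iota=wg^{-1}w^{-1}\quad(g\in G).
\end{equation}

Let $J:=\{x\in \mathrm M_m(\D)\mid x^\iota=-\epsilon x\}$. It is stable
under $x\mapsto x^*$, so the pairing $\Re\,\tr(yx)$ is non-degenerate
on it. For $a\in\GL_m(\D)$ and $x,y\in J$, put
\[
  \bm(a):=\mat{a}{0}{0}{a^{-\iota}},\qquad
  \bn(x):=\mat{1}{x}{0}{1},\qquad
  \bar\bn(y):=\mat{1}{0}{y}{1}.
\]
The elements $\bm(a)$ form the group $L$, which is the centralizer of
$e$ in $G$. The elements $\bn(x)$ form $N$. Every character $\chi$ of
$L$ satisfies
\begin{equation}\label{chirel}
  \chi(l^\iota)=\chi(l),\qquad \chi(wlw^{-1})=\chi(l)^{-1},\qquad l\in L.
\end{equation}
Let $K:=\{\bm(a)\mid a^*a=1\}$, a maximal compact subgroup of $L$.

The Lie algebra of $G$ is $\g=\fl\oplus\p$, where $\fl$ is the Lie
algebra of $L$ and
\[
  \p:=\left\{\xi=\mat{0}{x}{y}{0}\ \middle|\ x,y\in J\right\}
\]
consists of the elements of $\g$ that anticommute with $e$. In the
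coordinates $\xi=(x,y)$,
\begin{equation}\label{act}
  \Ad(\bm(a))\xi=(axa^\iota,\ a^{-\iota}ya^{-1}),\qquad
  \xi^\iota=(y^\iota,x^\iota).
\end{equation}
When the size has to be recorded, we write $G_m$, $L_m$, $\p_m$, $w_m$.

\subsection{Generic characters}\label{gen}

In this subsection, and whenever $S$ is mentioned, $m$ is even if $G$ is
orthogonal. Let $J^\times$ be the set of invertible elements of $J$. For
$y\in J$, put
\[
  \psi_y(\bn(x)):=\exp\big(2\pi\sqrt{-1}\,\Re\,\tr(yx)\big).
\]
The non-degenerate characters of $N$ are the $\psi_y$ with
$y\in J^\times$.

Let $\beta\in J^\times$ be the direct sum of $m/2$ copies of
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if $G$ is
orthogonal, the identity matrix if $G=\Sp_{2m}(\C)$, and the scalar
matrix $\mathbf i$ if $G=\Sp(m,m)$. Write $\abs{x}$ for the operator
norm of $x$, and $\|x\|:=\max(\abs{x},\abs{x^{-1}})$ if $x$ is
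invertible. We recall the normal forms of real skew, complex skew,
complex symmetric and quaternionic skew-hermitian matrices under unitary
congruence. They say that every $y\in J^\times$ is of the form
$k^\iota\delta\beta\delta k$, where $k^*k=1$ and $\delta$ is a positive
diagonal matrix commuting with $\beta$. Hence
\begin{equation}\label{normal}
  y=a^\iota\beta a\quad\text{for some $a\in\GL_m(\D)$ with }
  \|a\|^2=\|y\|.
\end{equation}

In particular all non-degenerate characters are conjugate to
$\psi_\beta$, and we consider only this one. Its stabilizer in $L$ is
\[
  H:=\{\bm(h)\mid h^\iota\beta h=\beta\},
\]
which is the group in \eqref{groupsH}. Let $\eta$ be the trivial
character of $\GL_m(\D)$. If $G=\Sp_{2m}(\C)$, we also allow
$\eta=\det/\abs{\det}$. A generic character of $S=N\rtimes H$ is a
character of the form
\[
  \chi_S(\bn(x)\bm(h))=\psi_\beta(\bn(x))\,\eta(h).
\]
Unless $G=\Sp(1,1)$, these are all the extensions of $\psi_\beta$ to $S$.

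\section{The strategy, and proofs of Theorems \ref{main} and
\ref{linear}}\label{str}

\subsection{The integral $I_\mu$}

Let $\pi$ be an irreducible Casselman--Wallach representation of $G$,
and let $\mu\in\Hom_S(\pi,\chi_S)$. For $v\in\pi$, define a smooth
function on $J^\times$ by
\[
  W_v(a^\iota\beta a):=\eta(a)^{-1}\mu(\pi(\bm(a))v),
  \qquad a\in\GL_m(\D).
\]
It is well defined because $\mu$ is $H$-equivariant. For
$b\in\GL_m(\D)$ and $x\in J$, we have
\begin{equation}\label{Wrel}
  W_{\pi(\bm(b))v}(y)=\eta(b)\,W_v(b^\iota yb),\qquad
  W_{\pi(\bn(x))v}(y)=\psi_y(\bn(x))\,W_v(y).
\end{equation}

For a square matrix $a$ over $\D$, let $\Delta(a)$ be the absolute value
of its determinant as an $\R$-linear operator. Put $d:=m\dim_\R\D$ and
$\varrho:=d^{-1}\dim_\R J$. If $dy$ is a Lebesgue measure on $J$, then
$\Delta(y)^{-\varrho}dy$ is invariant under $y\mapsto b^\iota yb$. For
$s\in\C$, put
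\begin{equation}\label{integral}
  I_\mu(v):=\int_{J^\times}W_v(y)\,\Delta(y)^{s-\varrho}\,dy .
\end{equation}
By \eqref{Wrel}, if these integrals converge absolutely, then
\begin{equation}\label{Ieq}
  I_\mu(\pi(l)v)=\chi_s(l)\,I_\mu(v)\quad(l\in L),\qquad
  \chi_s(\bm(b)):=\eta(b)\,\Delta(b)^{-2s}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

The next two propositions are proved in Section \ref{pint}.

\begin{prp}\label{converge}
There is a constant $c_\mu$ with the following property. If
$\Re(s)>c_\mu$, then \eqref{integral} converges absolutely for every
$v\in\pi$, and $I_\mu$ is continuous on $\pi$.
\end{prp}

\begin{prp}\label{nonzero}
Suppose that $\mu\ne0$. For each $s\in\C$, there is a vector $v\in\pi$
for which \eqref{integral} converges absolutely and is not zero.
\end{prp}

Let $\mu_1,\mu_2\in\Hom_S(\pi,\chi_S)$, and take $s$ with
$\Re(s)>\max(c_{\mu_1},c_{\mu_2})$. By Proposition \ref{converge} and
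\eqref{Ieq}, the assignment $\mu\mapsto I_\mu$ is a linear map
\[
  \C\mu_1+\C\mu_2\longrightarrow\Hom_L(\pi,\chi_s).
\]
It is injective by Proposition \ref{nonzero}. The character $\chi_s$
satisfies the hypothesis of Theorem \ref{linear}, since $\eta$ is
trivial for $\oO_{2m}(\C)$. So the target has dimension at most one, and
$\mu_1,\mu_2$ are linearly dependent. \qed

\subsection{Proof of Theorem \ref{linear}}

A tempered generalized function on a Nash manifold is a continuous
linear functional on its space of Schwartz densities (see \cite{AG1}).
The following proposition is proved in Section \ref{pgk}.

\begin{prp}\label{gk}
Let $\chi$ be as in Theorem \ref{linear}. Let $f$ be a tempered
generalized function on $G$ such that
\begin{equation}\label{equiv}
  f(lgl')=\chi(l)\chi(l')f(g),\qquad l,l'\in L.
\end{equation}
Then $f(g^\iota)=f(g)$.
\end{prp}

We use the Gelfand--Kazhdan criterion in the form given in
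\cite[Theorem 2.3]{SZ1}. It states that if all tempered generalized
functions satisfying \eqref{equiv} are fixed by one continuous
anti-automorphism of $G$, then
\begin{equation}\label{prod}
  \dim\Hom_L(\pi,\chi)\cdot\dim\Hom_L(\pi^\vee,\chi^{-1})\le1
\end{equation}
for every irreducible Casselman--Wallach representation $\pi$ with
contragredient $\pi^\vee$. By Proposition \ref{gk}, this applies here.

For the groups \eqref{groups}, every such $\pi$ is isomorphic to
$\pi^\vee$. See \cite{Su} for the orthogonal and complex symplectic
groups, and \cite{LST} or \cite{Ad} for $\Sp(m,m)$. By \eqref{chirel},
composition with $\pi(w)$ identifies $\Hom_L(\pi,\chi)$ with
$\Hom_L(\pi,\chi^{-1})$. Thus the two factors in \eqref{prod} are equal,
and each is at most one. \qed

\section{Proofs of Propositions \ref{converge} and \ref{nonzero}}
\label{pint}

\subsection{Convergence}

Since $\mu$ is continuous and $\pi$ has moderate growth, there are $c>0$
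and a continuous seminorm $q$ on $\pi$ such that
\[
  \abs{\mu(\pi(\bm(a))v)}\le\|a\|^{2c}q(v),\qquad
  a\in\GL_m(\D),\ v\in\pi.
\]
The character $\eta$ is unitary, so \eqref{normal} gives
$\abs{W_v(y)}\le\|y\|^cq(v)$.

Differentiate the second identity in \eqref{Wrel}. We find that for each
polynomial $p$ on $J$, there is an element $D_p$ of the complexified
enveloping algebra of $N$ with $p\,W_v=W_{\pi(D_p)v}$. So for each
positive integer $r$, there is a continuous seminorm $q_r$ on $\pi$ such
that
\[
  \abs{W_v(y)}\le(1+\abs y)^{-r}\,\|y\|^c\,q_r(v).
\]
Note that $c$ does not depend on $r$.

The number $\Delta(y)$ is the product of the $d$ singular values of the
real operator $y$. Hence $\Delta(y)\le\abs y^d$ and
$\abs{y^{-1}}\le\abs y^{d-1}\Delta(y)^{-1}$, and therefore
\[
  \|y\|\le(1+\abs y)^{d+1}\Delta(y)^{-1}.
\]
Put $c_\mu:=c+\varrho$. If $\Re(s)>c_\mu$, the integrand of
\eqref{integral} is bounded in absolute value by
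\[
  (1+\abs y)^{-r+c(d+1)+d(\Re(s)-c_\mu)}\,q_r(v).
\]
This is integrable over $J$ when $r$ is large. Proposition
\ref{converge} follows. \qed

\subsection{Non-vanishing}

Choose $v_0\in\pi$ with $\mu(v_0)\ne0$, so that $W_{v_0}(\beta)\ne0$.
Choose $\phi\in C_c^\infty(J^\times)$ with
\[
  \int_{J^\times}\phi(y)\,W_{v_0}(y)\,\Delta(y)^{s-\varrho}\,dy\ne0.
\]
By Fourier inversion, there is a Schwartz function $\phi_1$ on $J$ with
\[
  \phi(y)=\int_J\phi_1(x)\,\psi_y(\bn(x))\,dx .
\]
As $\pi$ has moderate growth, the integral
$v:=\int_J\phi_1(x)\,\pi(\bn(x))v_0\,dx$ converges in $\pi$. By
\eqref{Wrel}, $W_v=\phi\,W_{v_0}$. This function has compact support in
$J^\times$, and $I_\mu(v)\ne0$. Proposition \ref{nonzero} follows. \qed

\section{Equivariant generalized functions on $\p$}\label{tangent}

From now until the end of Section \ref{pgk}, $m$ is arbitrary. The aim
of this section is the following result. The scalar matrix $\epsilon$ is
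regarded as an element of $L$.

\begin{prp}\label{lin}
Let $F$ be a tempered generalized function on $\p$.
\begin{itemize}
\item[(a)] If $F$ is $L$-invariant, then $F(\xi^\iota)=F(\xi)$.
\item[(b)] Let $\chi$ be as in Theorem \ref{linear}. If
$F(\Ad(l)\xi)=\chi(l)^{-2}F(\xi)$ for all $l\in L$, then
$\chi(\epsilon)F(-\xi)=F(\xi)$.
\end{itemize}
\end{prp}

\subsection{Invariant polynomials modulo an ideal}

Give the real vector space $\p$ the inner product
$\langle\xi,\xi'\rangle:=\Re\,\tr(\xi^*\xi')$. It is invariant under $K$
and under $\iota$. Let $\mathcal P$ be the graded algebra of complex
valued polynomials on $\p$.

For $A=A^*\in\mathrm M_m(\D)$, the one-parameter group $\bm(\exp tA)$
acts on $\p$ with generator
\[
  B_A(x,y)=(Ax+xA^\iota,\ -A^\iota y-yA).
\]
Using $x^\iota=-\epsilon x$ and $y^\iota=-\epsilon y$, we obtain
\[
  q_A(\xi):=\langle B_A\xi,\xi\rangle
  =2\,\Re\,\tr\big(A(xx^*-y^*y)\big).
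\]
Let $\mathcal I\subset\mathcal P$ be the homogeneous ideal generated by
all the $q_A$. Equivalently, it is generated by the real coordinates of
the hermitian matrix $xx^*-y^*y$. The substitution $\xi\mapsto\xi^\iota$
changes this matrix into $-(xx^*-y^*y)^\iota$, and so preserves
$\mathcal I$.

\begin{lem}\label{invts}
Every $K$-invariant polynomial $p\in\mathcal P$ satisfies
\[
  p(\xi^\iota)\equiv p(\xi)\equiv p(-\xi)\pmod{\mathcal I}.
\]
\end{lem}

\begin{proof}
Let $\Tr$ be the trace if $\D$ is $\R$ or $\C$, and its real part if
$\D=\BH$. All congruences below are modulo $\mathcal I$. Put $z:=xx^*$,
so that $z\equiv y^*y$. We claim that $p$ is congruent to a polynomial
in the functions
\begin{equation}\label{gens}
  \Tr\big(z^j(xy)^k\big),\qquad \Tr\big(z^j(y^*x^*)^k\big),
  \qquad j,k\ge0.
\end{equation}

First let $\D$ be $\R$ or $\BH$. Then $x^*=-x$ and $y^*=-y$, and $K$
acts on $x$ and $y$ by conjugation. The complexification of $K$ is
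$\oO_m(\C)$ or $\Sp_{2m}(\C)$, and that of $J$ is its Lie algebra. By
the first fundamental theorem for these groups \cite{Pr}, the
$K$-invariants are generated by the traces of words in $x$ and $y$.

We have $x^2\equiv y^2\equiv-z$, so $z$ commutes with $x$ and $y$
modulo $\mathcal I$. Whenever two equal letters are cyclically adjacent
in a word, we may remove them and put a factor $-z$ in front. After
finitely many steps the remaining word is, up to rotation, either
$(xy)^k$ with $k\ge0$, or a single letter. In the latter case,
\[
  \Tr(z^jx)=\pm\Tr(x^{2j+1})=0,\qquad
  \Tr(z^jy)\equiv\pm\Tr(y^{2j+1})=0,
\]
because odd powers of $x$ and $y$ are skew-hermitian. This proves the
claim for $\R$ and $\BH$.

Now let $\D=\C$. The entries of $x,x^*,y,y^*$ generate $\mathcal P$. The
complexification $\GL_m(\C)$ of $K$ acts on $x$ and $y^*$ as on
contravariant $2$-tensors, and on $x^*$ and $y$ as on covariant ones.
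Each of these four matrices is equal to its transpose up to sign. By the
first fundamental theorem for $\GL_m(\C)$, the $K$-invariants are
generated by the traces of words whose letters are taken alternately
from $\{x,y^*\}$ and from $\{x^*,y\}$.

Transposing $xx^*\equiv y^*y$ gives $z':=x^*x\equiv yy^*$. Consequently
\[
  zx=xz',\qquad zy^*\equiv y^*z',\qquad z'x^*=x^*z,\qquad z'y\equiv yz.
\]
So if a letter is cyclically adjacent to its adjoint, the pair may be
removed at the cost of one factor $z$ in front of the word. When no such
pair is left, each $x$ is followed by $y$, each $y$ by $x$, each $y^*$
by $x^*$, and each $x^*$ by $y^*$. The word is then a rotation of
$(xy)^k$ or of $(y^*x^*)^k$. This proves the claim for $\C$.

The functions \eqref{gens} have even degree. Under
$\xi\mapsto\xi^\iota$, the matrices $z$, $xy$ and $y^*x^*$ become
$(y^*y)^\iota$, $(xy)^\iota$ and $(y^*x^*)^\iota$. Since $\Tr$ is
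invariant under $\iota$, the functions \eqref{gens} are unchanged
modulo $\mathcal I$. As $\mathcal I$ is stable under both involutions,
the lemma follows.
\end{proof}

\subsection{Testing against a Gaussian}

\begin{lem}\label{gauss}
Let $\omega$ be a character of $L$ that is trivial on $K$, and let
$\alpha$ be one of the involutions $\xi\mapsto\xi^\iota$ and
$\xi\mapsto-\xi$. If a tempered generalized function $F$ on $\p$
satisfies
\[
  F\circ\Ad(l)=\omega(l)F\quad(l\in L),\qquad F\circ\alpha=-F,
\]
then $F=0$.
\end{lem}

\begin{proof}
The adjoint action of $L$ preserves Lebesgue measure on $\p$, since the
two components in \eqref{act} are dual to each other. So we may regard
$F$ as a tempered distribution. Put
\[
  \Lambda(p):=F\big(p(\xi)\exp(-\langle\xi,\xi\rangle)\big),
  \qquad p\in\mathcal P.
\]
The test functions occurring here are dense in the Schwartz space. It
therefore suffices to prove that $\Lambda=0$.

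Let $\partial_A$ be the linear vector field $\xi\mapsto B_A\xi$. By the
equivariance of $F$, there is a constant $c_A$ with
$F(\partial_A\phi)=c_AF(\phi)$ for all Schwartz functions $\phi$. Since
$\partial_A\langle\xi,\xi\rangle=2q_A(\xi)$, this yields
\begin{equation}\label{lower}
  2\Lambda(q_Ap)=\Lambda(\partial_Ap-c_Ap),\qquad p\in\mathcal P.
\end{equation}
The operator $\partial_A$ preserves degrees.

Let $p$ be homogeneous of degree $n$, and suppose that $\Lambda$
vanishes in all degrees less than $n$. Let $p_0$ be the average of $p$
over $K$. The functional $\Lambda$ is $K$-invariant and changes sign
under $\alpha$, so
\[
  \Lambda(p)=\Lambda(p_0)=\tfrac12\Lambda(p_0-p_0\circ\alpha).
\]
By Lemma \ref{invts}, $p_0-p_0\circ\alpha$ is a finite sum of terms
$q_Ap'$ with $p'$ homogeneous of degree $n-2$. (The sum is empty if
$n<2$.) By \eqref{lower}, $\Lambda$ vanishes on each term. Induction on
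$n$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{lin}}

For (a), note that $(\Ad(l)\xi)^\iota=\Ad(l^{-\iota})\xi^\iota$. Thus
$F(\xi)-F(\xi^\iota)$ is again $L$-invariant, and it vanishes by Lemma
\ref{gauss}.

For (b), first let $\D$ be $\R$ or $\BH$. Then $\epsilon=1$, and
$\chi^2$ is trivial on $K$. So Lemma \ref{gauss} applies to
$F(\xi)-F(-\xi)$.

If $\D=\C$, the element $l=\bm(\sqrt{-1})$ acts on $\p$ by $-1$, and
$l^2=-1$. Hence $F(-\xi)=\chi(-1)F(\xi)$, where $\chi(-1)=\pm1$. This
is the assertion when $\epsilon=-1$. When $\epsilon=1$, we have
$\chi(-1)=\chi_0(-1)^m=1$ by hypothesis, and the assertion follows
again. \qed

\section{Proof of Proposition \ref{gk}}\label{pgk}

In this section, eigenvalues and characteristic polynomials are those of
the underlying $\R$-linear operators.

\subsection{Two charts}

For $g\in G$, put
\[
  e_g:=geg^{-1},\qquad t_g:=\tfrac12+\tfrac14(e\,e_g+e_g\,e).
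\]
The operator $t_g$ commutes with the involutions $e$ and $e_g$. These
two are skew-adjoint for the form on $V$, so $t_g$ is self-adjoint. We
have $t_{lgl'}=l\,t_g\,l^{-1}$ for $l,l'\in L$, and a block computation
gives
\begin{equation}\label{tblock}
  t_g=\mat{ad^\iota}{0}{0}{da^\iota}\qquad\text{if }g=\mat abcd .
\end{equation}

For $\xi=(x,y)\in\p$, define
\[
  \kappa_1(\xi):=\bar\bn(y)\bn(x),\qquad
  u_\xi:=(1+\xi)(1-\xi)^{-1},\qquad \kappa_2(\xi):=w\,u_\xi .
\]
Here $u_\xi$ and $\kappa_2(\xi)$ are considered only when all
eigenvalues of $\xi$ have absolute value less than $1$. Then
$u_\xi\in G$, and $eu_\xi e=u_\xi^{-1}=u_{-\xi}$. From \eqref{wrel} we
obtain
\begin{equation}\label{kiota}
  \kappa_1(\xi)^\iota=\kappa_1(\xi^\iota),\qquad
  \kappa_2(\xi)^\iota=\epsilon\,\kappa_2(-\xi).
\end{equation}
For $l\in L$, we have
\begin{equation}\label{kad}
  \kappa_1(\Ad(l)\xi)=l\,\kappa_1(\xi)\,l^{-1},\qquad
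  \kappa_2(\Ad(l)\xi)=(wlw^{-1})\,\kappa_2(\xi)\,l^{-1}.
\end{equation}
Finally, \eqref{tblock} and the identity $w^{-1}ew=-e$ give
\begin{equation}\label{kt}
  t_{\kappa_1(\xi)}=1+\xi^2,\qquad
  w^{-1}t_{\kappa_2(\xi)}w=-\tfrac14(u_\xi-u_\xi^{-1})^2 .
\end{equation}

\begin{lem}\label{charts}
\begin{itemize}
\item[(a)] For $i=1,2$, the map $(\xi,l)\mapsto\kappa_i(\xi)l$ is a
local diffeomorphism into $G$ wherever it is defined.
\item[(b)] If $t_g$ is invertible, then $g\in\kappa_1(\p)L$.
\item[(c)] If $t_g$ is nilpotent, then $g\in\kappa_2(\xi)L$ for a
nilpotent $\xi\in\p$.
\end{itemize}
\end{lem}

\begin{proof}
For $i=1$, the map in (a) is a diffeomorphism onto the big cell, which
consists of the elements whose upper left block is invertible. Together
with \eqref{tblock}, this also proves (b).

For $i=2$, identify $G/L$ with the $G$-conjugacy class of $e$. It has
the same dimension as $\p$, so it is enough to see that
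$\xi\mapsto u_\xi eu_\xi^{-1}=u_\xi^2e$ is an immersion. The Cayley
transform $\xi\mapsto u_\xi$ is an immersion. The derivative of the
squaring map at $u_\xi$ is $X\mapsto u_\xi X+Xu_\xi$. It is injective
because all eigenvalues of $u_\xi$ have positive real part.

For (c), put $h:=w^{-1}g$ and $v:=heh^{-1}e\in G$. Then $eve=v^{-1}$,
and
\[
  w^{-1}t_gw=\tfrac12-\tfrac14(v+v^{-1})=-\tfrac14v^{-1}(v-1)^2.
\]
So $v$ is unipotent. Its unipotent square root $u$ lies in $G$ and
satisfies $eue=u^{-1}$. Hence $\xi:=(u-1)(u+1)^{-1}$ is a nilpotent
element of $\p$, and $u=u_\xi$. Since $ueu^{-1}=ve=heh^{-1}$, we have
$u^{-1}h\in L$.
\end{proof}

\subsection{A family of submersions}

Let $m=j+k$ with $j,k\ge0$. Write $V=V_1\oplus V_2$, where $V_1$ is
spanned by the first $j$ standard basis vectors in each of the two
copies of $\D^m$, and $V_2$ by the others. The subgroup of $G$
preserving $V_1$ and $V_2$ is $G^\flat:=G_j\times G_k$. It is stable
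under $\iota$, and it meets $L$ in $L_j\times L_k$. For
$\xi=(\xi_1,\xi_2)\in\p_j\times\p_k$, put
\[
  \kappa(\xi):=(\kappa_1(\xi_1),\kappa_2(\xi_2))\in G^\flat .
\]
We say that $\xi$ is \emph{good} if $\kappa_2(\xi_2)$ is defined, and
the restrictions of $t_{\kappa(\xi)}$ to $V_1$ and $V_2$ have no common
eigenvalue.

\begin{lem}\label{cover}
Every element of $G$ lies in $L\kappa(\xi)L$ for some decomposition
$m=j+k$ and some good $\xi\in\p_j\times\p_k$.
\end{lem}

\begin{proof}
Let $V=V_1'\oplus V_2'$ be the Fitting decomposition of $t_g$, so that
$t_g$ is invertible on $V_1'$ and nilpotent on $V_2'$. It is orthogonal
because $t_g$ is self-adjoint, and it is stable under $e$ and $e_g$.

The two eigenspaces of $e$ are isotropic and in duality. An $e$-stable
orthogonal decomposition of $V$ is therefore determined by the
decomposition it induces on the first eigenspace. So it is
$L$-conjugate to $V_1\oplus V_2$, for a unique pair $(j,k)$.

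After multiplying $g$ on the left by an element of $L$, we may assume
that $V_i'=V_i$. Then $g^{-1}V_1\oplus g^{-1}V_2$ is also an $e$-stable
orthogonal decomposition, with the same dimensions. After multiplying
$g$ on the right by an element of $L$, we may thus assume that
$g\in G^\flat$. Now apply parts (b) and (c) of Lemma \ref{charts} to the
two components of $g$. The point $\xi$ so obtained is good, since
$t_g$ is invertible on $V_1$ and nilpotent on $V_2$.
\end{proof}

\begin{lem}\label{subm}
The map $\Psi(l,l',\xi):=l\,\kappa(\xi)\,l'$, with $l,l'\in L$, is a
submersion into $G$ at every point where $\xi$ is good.
\end{lem}

\begin{proof}
We may take $l=l'=1$. Put $g:=\kappa(\xi)$, and identify the tangent
space at $g$ with $\g$ by right translation. The image of the
differential contains $\fl+\Ad(g)\fl$. By Lemma \ref{charts}(a), it also
contains the Lie algebra $\g^\flat$ of $G^\flat$. We have
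$\g=\g^\flat\oplus\fr$, where
\[
  \fr:=\{X\in\g\mid XV_1\subset V_2,\ XV_2\subset V_1\}.
\]
The form $\Re\,\tr(XY)$ is non-degenerate on $\fr$, as $\fr$ is stable
under $X\mapsto X^*$. Conjugation by $e$ and conjugation by $e_g$ are
orthogonal involutions of $\fr$. Their fixed spaces are $\fr\cap\fl$
and $\fr\cap\Ad(g)\fl$.

Let $X\in\fr$ be orthogonal to both fixed spaces. Then $X$ anticommutes
with $e$ and with $e_g$, so it commutes with $t_g$. Since $X$
interchanges $V_1$ and $V_2$, and $\xi$ is good, we get $X=0$. Thus
$\fr\subset\fl+\Ad(g)\fl$.
\end{proof}

\subsection{End of proof of Proposition \ref{gk}}

Let $f$ satisfy \eqref{equiv}, and put $f^\iota(g):=f(g^\iota)$. By
\eqref{chirel}, $f^\iota$ also satisfies \eqref{equiv}. In view of Lemma
\ref{cover}, it suffices to show that $f=f^\iota$ near $\kappa(\xi^0)$,
for any good point $\xi^0\in\p_j\times\p_k$.

Let $\inv(\xi)$ be the vector of the non-leading coefficients of the
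characteristic polynomials of $\xi_1$ and $\xi_2$. This is a polynomial
map, invariant under $L_j\times L_k$. It is also invariant under
\[
  \xi\longmapsto(\xi_1^\iota,-\xi_2),
\]
because every $\zeta\in\p$ satisfies $-\zeta=e\zeta e$ and
$\zeta^\iota=-w\zeta w^{-1}$. By \eqref{kt}, goodness is an open
condition on $\inv(\xi)$. Choose an open ball $B$ around $\inv(\xi^0)$
such that all points of $U:=\inv^{-1}(B)$ are good.

By Lemma \ref{subm}, $\Psi:L\times L\times U\to G$ is a Nash submersion.
Pull-back along a Nash submersion preserves temperedness
\cite[Appendix B]{AG2}. By \eqref{equiv}, it follows that
\[
  (\Psi^*f)(l,l',\xi)=\chi(l)\chi(l')F(\xi)
\]
for a tempered generalized function $F$ on $U$. Write $\chi_j$ and
$\chi_k$ for the restrictions of $\chi$ to $L_j$ and $L_k$. Both are of
the form $\chi_0\circ\det$. From \eqref{kad} and \eqref{chirel}, we get
\begin{equation}\label{Feq}
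  F(\Ad(l_1)\xi_1,\Ad(l_2)\xi_2)=\chi_k(l_2)^{-2}F(\xi_1,\xi_2),
  \qquad l_1\in L_j,\ l_2\in L_k .
\end{equation}
From \eqref{kiota}, we get
\begin{equation}\label{Fiota}
  (\Psi^*f^\iota)(l,l',\xi)
  =\chi(l)\chi(l')\,\chi_k(\epsilon)\,F(\xi_1^\iota,-\xi_2).
\end{equation}

Take $\phi\in C_c^\infty(B)$ equal to $1$ near $\inv(\xi^0)$. All
derivatives of $\phi\circ\inv$ have polynomial growth, and its support
is a closed subset of $\p_j\times\p_k$ contained in $U$. Multiplication
by $\phi\circ\inv$ therefore maps the Schwartz space of
$\p_j\times\p_k$ continuously into that of $U$. Hence
$F_1:=(\phi\circ\inv)F$ extends by zero to a tempered generalized
function on $\p_j\times\p_k$. It still satisfies \eqref{Feq}.

Pair $F_1$ with a Schwartz density in the variable $\xi_2$, and apply
Proposition \ref{lin}(a) to $G_j$. This gives
\[
  F_1(\xi_1^\iota,\xi_2)=F_1(\xi_1,\xi_2).
\]
Pair it instead with a Schwartz density in $\xi_1$, and apply
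Proposition \ref{lin}(b) to $G_k$. This gives
\[
  \chi_k(\epsilon)F_1(\xi_1,-\xi_2)=F_1(\xi_1,\xi_2).
\]
Combining the two identities with \eqref{Fiota}, we find that
$\Psi^*f^\iota=\Psi^*f$ on the open set where $\phi\circ\inv$ is locally
equal to $1$. This set contains $(1,1,\xi^0)$, and $\Psi$ is a
submersion. So $f^\iota=f$ near $\kappa(\xi^0)$. This completes the
proof of Proposition \ref{gk}, and with it the proofs of Theorems
\ref{main} and \ref{linear}. \qed

\section{The remaining classical groups}\label{rest}

Now let $\D$ be $\R$, $\C$ or $\BH$, and take $x^\iota:=x^*$ and
$\epsilon:=-1$ in all three cases. The definitions of Section \ref{gps}
give
\[
  G=\Sp_{2m}(\R),\quad\oU(m,m),\quad\oO^*(4m),
\]
and $J$ is the space of hermitian matrices. Let
$\beta=\diag(1_p,-1_q)$, with $p+q=m$. Define $\psi_\beta$, $H$ and $S$
by the formulas of Section \ref{gen}, and extend $\psi_\beta$ trivially
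across $H$. We identify $L$ with $\GL_m(\D)$.

\begin{prp}\label{fail}
If $p,q\ge1$, then $G$ has an irreducible Casselman--Wallach
representation $\pi$ with $\dim\Hom_S(\pi,\psi_\beta)\ge2$.
\end{prp}

\begin{proof}
We again use an integral over an open orbit, this time to pass from $L$
to the larger group $G$.

For $a\in L$, let $y_i(a)$ be the upper left $i\times i$ block of
$a\beta a^*$. For $z\in\C^m$ with all $\Re(z_i)>0$, put
\[
  k_z^\pm(a):=
  \begin{cases}
    \prod_{i=1}^m\Delta(y_i(a))^{z_i},&\text{if }\pm y_1(a)>0,\\
    0,&\text{otherwise.}
  \end{cases}
\]
These two functions are continuous and right $H$-invariant. On the left
they transform by the same character of the lower triangular subgroup.
They are never nonzero at the same point, and neither vanishes
identically, because $\beta$ is indefinite. Pairing with them defines
two linearly independent $H$-invariant functionals on a spherical
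principal series $\sigma_z$ of $L$.

Let $\pi_{z,s}:=\Ind_P^G(\sigma_z\otimes\Delta^s)$, with normalized
smooth induction. For $\lambda\in\Hom_H(\sigma_z,\C)$, put
\[
  \mu_\lambda(f):=\int_J\lambda\big(f(w\bn(x))\big)\,
  \psi_\beta(\bn(x))^{-1}\,dx,\qquad f\in\pi_{z,s}.
\]
In the Iwasawa decomposition, $w\bn(x)$ has $L$-component
$a_x=(1+x^2)^{-1/2}$. We have $\|a_x\|\le\Delta(a_x)^{-1}$, and
$\sigma_z$ has moderate growth, locally uniformly in $z$. So for $z$ in
a bounded set and $\Re(s)$ large, the integral converges absolutely and
is continuous in $f$.

The group $H$ is stable under $h\mapsto(h^*)^{-1}$, and $\Delta$ is
trivial on it. Hence $\mu_\lambda\in\Hom_S(\pi_{z,s},\psi_\beta)$.
Evaluation on sections supported in the open cell $PwN$ shows that
$\lambda\mapsto\mu_\lambda$ is injective.

Finally, $\pi_{z,s}$ is a spherical principal series of $G$, and its
parameter ranges over a nonempty open set as $z$ and $s$ vary. Such a
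principal series is irreducible for almost all parameters \cite{SV}.
Any irreducible $\pi_{z,s}$ has the required property.
\end{proof}

\end{document}
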